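\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dH}{d_{\mathrm{Ham}}}
\newcommand{\phyp}{\overline{hyp}}
\newcommand{\plin}{\overline{lin}}
\newcommand{\Fol}{\textup{F\o l}^{\mathrm{con}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Quantifying metric approximations of wreath products by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

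\begin{abstract}
We give a short proof of the estimates of Arzhantseva and Cherix on the sofic, hyperlinear and linear sofic profiles of a wreath product $G\wr H$ with $H$ sofic. An element is sent to the ordered product of its lamp operators, and the almost homomorphism property follows by sorting a word. One argument covers the three profiles. It also replaces the growth function of $H$ in these estimates by a function that is at most linear.
\end{abstract}
\maketitle

\section{Introduction}

A bi-invariant metric allows one to compute with relations that hold only approximately. Replacing a subword by a nearby one moves the whole word by the same small amount, so a short computation in a group survives in an approximation of it. In this paper, we apply this remark to wreath products, where multiplying two elements amounts to sorting a list of lamps.

Soficity of $G\wr H$, for sofic $G$ and $H$, was proved by P\u{a}unescu~\cite{P} when $G$ is abelian, by Holt and Rees~\cite{HR} when $H$ is residually finite, and by Hayes and Sale~\cite{HS1,HS2} in general. The latter also treat hyperlinear and linear sofic $G$. Arzhantseva and Cherix~\cite{AC} introduced the \emph{metric profile}, the least dimension in which the ball of radius $n$ can be approximated with error $1/n$. They establish five theorems on its behavior under group-theoretical constructions, without designating one as the main result. Three of them are the sofic, hyperlinear and linear sofic forms of one estimate, on the profile of $G\wr H$ for an arbitrary sofic group $H$. This estimate has the most involved proof, and we take it, in all three forms, as the main theorem.

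In~\cite{AC} it is obtained by following the constants through~\cite{HS2}. That proof selects the points at which a sofic approximation of $H$ is free and multiplicative on a large finite set, and defines the lamps over these points only, so that they commute exactly. It then builds an auxiliary group with two bi-invariant metrics, verifies a four-condition criterion for almost homomorphisms of semidirect products, and transfers the result to each of the three target families. The linear case uses Jordan forms of tensor products. The direct sofic proof in~\cite{HS1} needs no auxiliary group, but has both the selection and the criterion. Among later generalizations, the selection is built into the sofic actions of Gao, Kunnawalkam Elayavalli and Patchell~\cite{GKP}, and the criterion reappears in the work of Alekseev and Bradford~\cite{AB}.

We give up exact commutation. The lamp operators are defined at every point and are multiplied in an arbitrary fixed order. Any \emph{two} of them at different sites almost commute, and this is enough to sort a word. The selection, the criterion, the auxiliary group and the Jordan forms all disappear, and no outside result is needed. Since an element of length $n$ has at most $n$ lamps, the estimate improves as well.

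The space on which our operators act is that of Hayes and Sale. The use of projective distances, the statement of Lemma~\ref{lem:sep}(a) and the two cases in the proof of injectivity are also theirs. Bounding an error by a number of relations is standard, see the Dehn function estimate in~\cite[Section~2]{AC}. Pairwise almost commuting lamps are used for \emph{lower} bounds by Douglas and Mghirbi~\cite{DM}.

The main theorem is proved in Section~\ref{sec:wreath}. For completeness, Section~\ref{sec:other} gives short proofs of the other two theorems of~\cite{AC}, one of which needs a small correction. The constructions used there are the known ones.

\section{Approximations and profiles}

Each approximated group $G$ comes with a finite generating set. We write $B_G(n)$ for its ball of radius $n$ about the identity $e$, and $\beta_G(n)=|B_G(n)|$. An \emph{approximating family} $\F$ consists of a number $\varepsilon>0$ and a collection of groups $K$. Each $K$ has a dimension, a bi-invariant metric $d$ and a bi-invariant pseudometric $\bar d\leqslant d$.

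\begin{definition}[Approximation and profile~\cite{AC}]
A map $\pi\colon G\to K$ is an \emph{$n$-approximation} if
\begin{enumerate}
\item $d(\pi(g)\pi(g'),\pi(gg'))<1/n$ whenever $g,g',gg'\in B_G(n)$, and
\item $\bar d(\pi(g),\pi(g'))>\varepsilon-1/n$ whenever $g,g'\in B_G(n)$ are distinct.
\end{enumerate}
The \emph{profile} $\D^{\F}_G(n)$ is the least dimension of a group $K\in\F$ receiving such a map, or $+\infty$ if there is none.
\end{definition}

Profiles are non-decreasing, and (1) with $g=g'=e$ gives $d(\pi(e),1)<1/n$. The sofic, projective hyperlinear and projective linear sofic profiles of~\cite{AC} come from the following three families. Here $k$ is the dimension, $\tr$ is the normalized trace, and $\mathbb K$ is a field with algebraic closure $\overline{\mathbb K}$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
\F & K & d(u,v) & \bar d(u,v) & \varepsilon\\ \hline
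sof & \Sym(k) & \dH(u,v)=\frac1k|\{i: u(i)\neq v(i)\}| & d(u,v) & 1\\
\phyp & U(k) & \tr((u-v)^*(u-v))^{1/2} & \min_{|z|=1}d(u,zv) & \sqrt2\\
\plin & GL(k,\mathbb K) & \frac1k\rank(u-v) & \min_{z\in\overline{\mathbb K}^\times}d(u,zv) & 1/8
\end{array}
\]
We view permutations as permutation matrices, so each family is closed under $\oplus$ and $\otimes$. Two properties of $d$ are immediate. First, $d(u\otimes1,v\otimes1)=d(u,v)$. Second, if $u,v\in K$ differ on a proportion $t$ of the basis vectors, then
\begin{equation}\label{eq:agree}
d(u,v)\leqslant t\quad\text{for $sof$ and $\plin$},\qquad d(u,v)\leqslant 2\sqrt t\quad\text{for $\phyp$}.
\end{equation}
We also need three lower bounds on $\bar d$. They are evident for permutations, so a reader interested in the sofic case can skip the proof.

\begin{lemma}\label{lem:sep}
Let $B$ be a finite set, and let $\tau,\tau'\in\Sym(B)$ permute the summands of a direct sum of copies of one space, indexed by $B$. In each of the three families we have:
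\begin{enumerate}
\item[(a)] $\bar d(u\otimes v,u'\otimes v')\geqslant\bar d(u,u')$;
\item[(b)] $\bar d(\bigoplus u_b,\bigoplus u'_b)\geqslant\frac1{|B|}\sum_b\bar d(u_b,u'_b)$;
\item[(c)] $\bar d((\bigoplus u_b)\tau,(\bigoplus u'_b)\tau')\geqslant\varepsilon\,\dH(\tau,\tau')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By bi-invariance, we can assume that all primed elements equal $1$. For every scalar $z$, the distance $d(\bigoplus u_b,z)$ is the arithmetic or the quadratic mean of the distances $d(u_b,z)$. This gives (b). Put $w=(\bigoplus u_b)\tau$ and $t=\dH(\tau,1)$.

For unitary matrices, $\bar d(u,1)^2=2-2|\tr u|$. So (a) follows from $|\tr(u\otimes v)|\leqslant|\tr u|$, and (c) follows from $|\tr w|\leqslant1-t$ and $\sqrt t\geqslant t$.

For the rank, triangularize $v$ over $\overline{\mathbb K}$, with diagonal entries $\mu_i\neq0$. Then $u\otimes v-z$ is block triangular, so its rank is at least $\sum_i\rank(\mu_iu-z)$. This gives (a). An eigenvector of $w$ with a given eigenvalue is determined by one component in each cycle of $\tau$. There are at most $(1-t/2)|B|$ cycles, so $\bar d(w,1)\geqslant t/2$. This gives (c).
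\end{proof}

\section{Metric profile and wreath products by sofic groups}\label{sec:wreath}

Let $G$ and $H$ have finite generating sets $R$ and $T$. The elements of $G\wr H$ are the pairs $(f,h)$ with $f\colon H\to G$ finitely supported and $h\in H$. The product is
\[
(f,h)(f',h')=(f\cdot hf',hh'),\qquad\text{where } (hf')(x)=f'(h^{-1}x).
\]
We use any generating set made of pairs with $h\in T\cup\{e\}$, $\supp f\subseteq\{e\}$ and $f(e)\in R\cup\{e\}$, such as the one introduced in~\cite[Section~5.4.2]{AC}. A generator, or its inverse, changes at most one lamp and moves by at most one step. Hence every $(f,h)\in B_{G\wr H}(n)$ satisfies
\begin{equation}\label{eq:ball}
\{h\}\cup\supp f\subseteq B_H(n),\qquad f(H)\subseteq B_G(n),\qquad|\supp f|\leqslant s:=\min\{n,\beta_H(n)\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\F\in\{sof,\phyp,\plin\}$, $n\geqslant1$ and $s=\min\{n,\beta_H(n)\}$. Put $l=4sn$. Put $m=6s^2n$ for $sof$ and $\plin$, and $m=144s^4n^2$ for $\phyp$. Then we have:
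\[
\D^{\F}_{G\wr H}(n)\leqslant\D^{sof}_H(m)\cdot\D^{\F}_G(l)^{\D^{sof}_H(m)}.
\]
\end{theorem}

\begin{proof}
We can assume that the right side is finite. Take an $m$-approximation $\sigma\colon H\to\Sym(B)$ and an $l$-approximation $\theta\colon G\to K\in\F$, both of least dimension. Let $V$ be the space on which $K$ acts. The space $\bigoplus_{b\in B}V^{\otimes B}$ has the required dimension, and $\sigma(h)$ acts on it by permuting the summands. For $x\in H$ and $g\in G$, let $\lambda_x(g)$ be the block-diagonal operator which, in the summand $b$, applies $\theta(g)$ to the tensor factor in position $\sigma(x)^{-1}b$. Fix any total order on $H$ and define
\[
\pi(f,h)=\lambda_{x_1}(f(x_1))\cdots\lambda_{x_r}(f(x_r))\,\sigma(h),\qquad\text{where }\supp f=\{x_1<\dots<x_r\}.
\]

\emph{Three moves.} The \emph{cost} of a move is the distance $d$ between its two sides. With $\delta=1/(6s^2n)$, we have:
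\begin{align}
&\sigma(h)\lambda_x(g)\to\lambda_{hx}(g)\sigma(h),\quad\sigma(h)\sigma(x)\to\sigma(hx)&&\text{cost}<\delta&&(h,x\in B_H(n)),\tag{M1}\\
&\lambda_x(g)\lambda_y(g')\to\lambda_y(g')\lambda_x(g)&&\text{cost}<\delta&&(x\neq y\in B_H(2n)),\tag{M2}\\
&\lambda_x(g)\lambda_x(g')\to\lambda_x(gg'),\quad\lambda_x(e)\to1&&\text{cost}<1/l&&(g,g'\in B_G(n)).\tag{M3}
\end{align}
Indeed, $\sigma(h)\lambda_x(g)\sigma(h)^{-1}$ and $\lambda_{hx}(g)$ agree on the summand $b$ if $(\sigma(h)\sigma(x))^{-1}b=\sigma(hx)^{-1}b$. The operators $\sigma(h)\sigma(x)$ and $\sigma(hx)$ agree on it if they send $b$ to the same point. The two sides of (M2) agree on it if $\sigma(x)^{-1}b\neq\sigma(y)^{-1}b$. As $\dH$ is invariant under inversion, each of these conditions fails for a proportion less than $1/m$ of the points $b$, and~\eqref{eq:agree} applies. Finally, (M3) holds because $\lambda_x$ is conjugate to $\theta\otimes1$, by reordering the tensor factors in each summand.

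\smallskip
\emph{Almost homomorphism.} Let $w=(f,h)$ and $w'=(f',h')$ lie in $B_{G\wr H}(n)$. By~\eqref{eq:ball}, each of the words $\pi(w)$ and $\pi(w')$ has at most $s$ lamps. In their product, push $\sigma(h)$ to the right and merge it with $\sigma(h')$. This takes at most $s+1$ moves (M1). Sort the lamps by their sites, swapping only neighbors that are strictly out of order. This takes at most $\binom{2s}{2}$ moves (M2). Merge the lamps that share a site and delete the trivial ones. This takes at most $2s$ moves (M3). The resulting word is $\pi(ww')$. By bi-invariance,
\[
d(\pi(w)\pi(w'),\pi(ww'))<(2s^2+1)\delta+\frac{2s}{l}\leqslant\frac1{2n}+\frac1{2n}.
\]

\emph{Uniform injectivity.} Suppose in addition that $w\neq w'$. If $h\neq h'$, then Lemma~\ref{lem:sep}(c) gives $\bar d(\pi(w),\pi(w'))>\varepsilon(1-1/m)>\varepsilon-1/n$.

If $h=h'$, cancel $\sigma(h)$ and choose $x$ with $f(x)\neq f'(x)$. For all but a proportion $t\leqslant2s/m\leqslant1/(3n)$ of the points $b$, no other site $y\in\supp f\cup\supp f'$ has $\sigma(y)^{-1}b=\sigma(x)^{-1}b$. The two blocks at such a point $b$ are tensor products whose factors in position $\sigma(x)^{-1}b$ are $\theta(f(x))$ and $\theta(f'(x))$, except that $\theta(e)$ is replaced by $1$. These factors are at $\bar d$-distance more than $\varepsilon-2/l$. By Lemma~\ref{lem:sep}(a) and (b),
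\[
\bar d(\pi(w),\pi(w'))\geqslant(1-t)\Bigl(\varepsilon-\frac2l\Bigr)\geqslant\varepsilon-\frac{\sqrt2}{3n}-\frac1{2n}>\varepsilon-\frac1n.\qedhere
\]
\end{proof}

The theorems of~\cite[Sections~5.4.2--5.4.4]{AC} follow, with their original constants.

\begin{corollary}[Arzhantseva--Cherix]
Put $M=48\beta_H(n)^2n$, $M'=2500\beta_H(n)^4n^2$, $k=\D^{sof}_H(M)$ and $k'=\D^{sof}_H(M')$. Then we have:
\[
\D^{sof}_{G\wr H}(n)\leqslant k\,\D^{sof}_G(M)^k,\qquad
\D^{\phyp}_{G\wr H}(n)\leqslant k'\,\D^{\phyp}_G(M')^{k'},\qquad
\D^{\plin}_{G\wr H}(n)\leqslant k\,\D^{\plin}_G(48nk)^k.
\]
\end{corollary}

\begin{proof}
Use $s\leqslant\beta_H(n)$ and the monotonicity of profiles. For the third estimate, it remains to see that $k\geqslant\beta_H(n)$. Since $\binom{\beta_H(n)}2<M$, a sofic $M$-approximation of $H$ has a point whose images under the elements of $B_H(n)$ are all distinct.
\end{proof}

\section{Metric profile and two other constructions}\label{sec:other}

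In this section, $\F$ is a family with $\bar d=d$ and $\varepsilon=1$. The constructions are those of Holt and Rees~\cite{HR} and of Elek and Szab\'o~\cite{ES}.

\subsection{Wreath products by residually finite groups}
For $K\in\F$ and a finite group $Q$, let the distance between $(u,q)$ and $(u',q')$ in $K\wr Q$ be $\max_yd(u(y),u'(y))$ if $q=q'$, and $1$ otherwise. Assume that $K\wr Q$ is then always isometrically isomorphic to a member of $\F$ of dimension at most $|Q|(\dim K)^{|Q|}$. Let $\Phi_H(n)$ be the least index of a normal subgroup of $H$ meeting $B_H(n)$ trivially.

\begin{proposition}
For residually finite $H$, we have $\D^{\F}_{G\wr H}(n)\leqslant\Phi_H(2n)\cdot\D^{\F}_G(n)^{\Phi_H(2n)}$.
\end{proposition}

\begin{proof}
The ball $B_H(n)$ injects into a quotient $Q$ of order $\Phi_H(2n)$. Hence a function $f$ supported in $B_H(n)$ can be transported to a function $\bar f\colon Q\to G$, equal to $e$ off the image of the ball. Suppose that $(f,h)$, $(f',h')$ and their product lie in $B_{G\wr H}(n)$. Then $f$, $f'$ and $f\cdot hf'$, hence also $hf'$, are supported in $B_H(n)$. So $\overline{f\cdot hf'}=\bar f\cdot\bar h\,\overline{f'}$. Thus $(f,h)\mapsto(\bar f,\bar h)\in G\wr Q$ is injective and multiplicative on the ball, with lamp values in $B_G(n)$. If $\theta\colon G\to K$ is an $n$-approximation, then so is $(f,h)\mapsto(\theta\circ\bar f,\bar h)$, extended arbitrarily off the ball, as one sees coordinate by coordinate.
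\end{proof}

The bound stated in~\cite[Section~5.4.1]{AC} is $\Phi_H(4n)\cdot\D^{\F}_G(\Phi_H(4n))^{\Phi_H(4n)}$. It follows for infinite $H$, because then $\Phi_H(4n)\geqslant\beta_H(2n)>n$. For finite $H$ it has to be corrected as above. Indeed, it is then bounded in $n$, whereas the profile of $\mathbb Z\wr H$ is unbounded when $\F$ consists of the finite groups, with the $\{0,1\}$-valued metric and with the order as dimension.

\subsection{Extensions by amenable groups}
For $K\in\F$ and a finite set $A$, write the product in $\Sym(A)\ltimes K^A$ as $(\tau,u)(\tau',u')=(\tau\tau',(u_{\tau'a}u'_a)_a)$. The distance between $(\tau,u)$ and $(\tau',u')$ is a mean over $a\in A$, to which $a$ contributes $d(u_a,u'_a)$ if $\tau a=\tau'a$, and $1$ otherwise. Assume that this group is always isometrically isomorphic to a member of $\F$ of dimension at most $|A|\dim K$. The triangle inequality for $|A|=2$ then forces $d\leqslant2$ on $K$.

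Let $N$ be a finitely generated normal subgroup of $G$ with amenable quotient $Q$, generated by the images of the generators of $G$. The controlled F\o lner function $\Fol_Q(n)$ is the least $k\geqslant n$ for which some nonempty $A\subseteq B_Q(k)$ has $|A|\leqslant k$ and $\sum_{q\in B_Q(n)}|qA\bigtriangleup A|\leqslant|A|/n$. The distortion $\Delta$ of $N$ in $G$ is taken in~\cite{AC} up to a change of generators. We compute it with the generating set $B_G(3)$, so $\Delta(k)$ is the least $l\geqslant k$ with $N\cap B_G(3k)\subseteq B_N(l)$. The following is an explicit form of the theorem of~\cite[Section~5.3]{AC}.

\begin{proposition}
We have $\D^{\F}_G(n)\leqslant k\cdot\D^{\F}_N(\Delta(k))$, where $k=\Fol_Q(2n)$.
\end{proposition}

\begin{proof}
Take $A$ as in the definition of $k$, lifts $\tilde a\in B_G(k)$ of its points, and a $\Delta(k)$-approximation $\theta\colon N\to K$. For $g\in B_G(n)$, extend the partial map $a\mapsto ga$ of $A$ to a permutation $\tau_g$. Put $c(g,a)=\widetilde{ga}^{\,-1}g\tilde a$ if $ga\in A$, and $c(g,a)=e$ otherwise. This element lies in $N\cap B_G(3k)$. Define $\pi(g)=(\tau_g,(\theta(c(g,a)))_a)$.

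All but a proportion $1/(4n)$ of the points $a$ satisfy $B_Q(n)a\subseteq A$. Fix such a point, and let $g,g'\in B_G(n)$. If $gg'\in B_G(n)$, then $\tau_g\tau_{g'}a=\tau_{gg'}a$ and $c(g,g'a)c(g',a)=c(gg',a)$. If $g\neq g'$, then $\tau_ga\neq\tau_{g'}a$ or $c(g,a)\neq c(g',a)$. Since $\Delta(k)\geqslant2n$, averaging gives, respectively,
\[
d(\pi(g)\pi(g'),\pi(gg'))<\frac1{2n}+\frac2{4n},\qquad d(\pi(g),\pi(g'))\geqslant\Bigl(1-\frac1{4n}\Bigr)\Bigl(1-\frac1{2n}\Bigr)>1-\frac1n.\qedhere
\]
\end{proof}

\section{Further remarks and open questions}

The proof of Theorem~\ref{thm:main} compares sites only two at a time. It therefore tolerates universal hashing of the tensor positions~\cite{CW}, which removes the profile of $H$ from the exponent. Douglas and Mghirbi~\cite{DM} use hashing of lamp sites to obtain small models of a particular amenable permutational wreath product.

\begin{proposition}\label{prop:hash}
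In the notation of Theorem~\ref{thm:main}, $\D^{\F}_{G\wr H}(n)\leqslant2\,\D^{sof}_H(2m)^2\cdot\D^{\F}_G(l)^{4m}$. In particular,
\[
\D^{sof}_{G\wr H}(n)\leqslant2\,\D^{sof}_H(12n^3)^2\cdot\D^{sof}_G(4n^2)^{24n^3}.
\]
\end{proposition}

\begin{proof}
Let $\sigma_0\colon H\to\Sym(B_0)$ be a $2m$-approximation of least dimension. By Theorem~\ref{thm:main}, we can assume that $|B_0|>4m$. Embed the set $B_0$ in a field $\mathbb F$ of characteristic $2$ with $|\mathbb F|<2|B_0|$. Take an additive surjection $L\colon\mathbb F\to C$ with $2m\leqslant|C|<4m$. Put $B=B_0\times\mathbb F$ and $\sigma=\sigma_0\times\mathrm{id}$, and define $p\colon B\to C$ by $p(a,j)=L(ja)$.

For $a\neq a'$, we have $p(a,j)=p(a',j)$ for a proportion $1/|C|$ of the elements $j$. Hence, for distinct $x,y\in B_H(2n)$, we have $p(\sigma(x)^{-1}b)=p(\sigma(y)^{-1}b)$ for a proportion less than $1/(2m)+1/|C|\leqslant1/m$ of the points $b\in B$. The proof of Theorem~\ref{thm:main} now applies unchanged on $\bigoplus_{b\in B}V^{\otimes C}$, with $\lambda_x(g)$ acting in position $p(\sigma(x)^{-1}b)$.
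\end{proof}

Thus the groups whose sofic profile is at most the exponential of a polynomial form a class closed under wreath products. The power $n^3$ comes from about $n^2$ swaps sharing a total error of $1/n$.

\begin{question}
Can $n^3$ be replaced by a smaller power of $n$ in the exponent in Proposition~\ref{prop:hash}?
\end{question}

\end{document}
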